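\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\square$\medskip}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\begin{document}
\noindent
{\Large\bf Polynomial tau-functions of the BKP and DKP hierarchies by descent}
\vskip 9mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We derive the Kac--van de Leur description of all polynomial tau-functions of
the BKP, DKP and MDKP hierarchies directly from the bilinear equations, by
induction on the order of a pole.
\end{abstract}

\section{Introduction}

M.~Sato \cite{S} discovered that the solutions of the KP hierarchy are encoded
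by tau-functions, that these are parametrized by an infinite Grassmannian, and
that the Schur polynomials are among them. The orthogonal analogues, BKP and
DKP, go back to \cite{DJKM}, \cite{JM}. Y.~You \cite{You}, \cite{You2} showed
that $Q$-Schur polynomials solve these two hierarchies and the modified DKP
(MDKP) hierarchy. V.~Kac and J.~van de Leur \cite{KL} then found all polynomial
tau-functions of the three hierarchies. They are Pfaffians of $Q$-Schur type, in
which the times are shifted separately for each part of the partition.

The proof in \cite{KL} has four stages. The solutions of the bilinear equation
are identified with an orbit of the spin group, by a theorem of \cite{KL98}. The
orbit is divided into Schubert cells by the Bruhat decomposition. Each cell is
computed by conjugating with root subgroups. Finally, the boson-fermion
correspondence and Wick's theorem give the Pfaffian. The proof by Kac,
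Rozhkovskaya and van de Leur \cite{KRL} does the last stage with generating
functions, but quotes the outcome of the first three, \cite[Proposition 3]{KL}.
The later accounts known to us \cite{R}, \cite{L}, \cite{KL23} rest on these two
papers.

In the present paper the first three stages are replaced by one short induction,
carried out on polynomials. Let $\tau$ be a non-constant tau-function, and let
$\phi_m$ be the last mode of the vertex operator that does not kill it. Applying
a linear form to one factor of the bilinear equation, we get an operator
$v=\phi_{-m}+\cdots$ with $v\tau=0$. Then $\tau=\pm v(\phi_m\tau)$, and
$\phi_m\tau$ is a tau-function with a smaller $m$. No group, Grassmannian or
isomorphism of Fock spaces is involved. The same step, applied to two
tau-functions at once, handles MDKP. We obtain the two main theorems of
\cite{KL} as Theorems \ref{TB} and \ref{TD}, each in both directions.

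The tools are not new. The vertex operator is that of \cite{DJKM}. Contracting
the quadratic equations of a spinor to produce vectors is an idea from the
theory of pure spinors \cite{Car}, \cite{Ch}. A step of this kind, as well as
the first identity of Lemma \ref{LS}, occurs in the proof of
\cite[Theorem 2.1]{KL98}, and the last identity of that lemma is in \cite{L}.
The passage to Pfaffians in Section \ref{SPf} is the classical one
(\cite{Schur}, \cite[III.8]{M}), used in the same way in \cite{KRL}. Our
contribution is the descent in Propositions \ref{PB} and \ref{PD}. The standard
facts are proved along the way, so that no result is quoted.

\section{Vertex operators and the BKP hierarchy}

Let $B=\C[t_1,t_3,t_5,\ldots]$, $\xi(t,z)=\sum_{j>0,\,\rm odd}t_jz^j$ and
$[z]=(z,\frac{z^3}3,\frac{z^5}5,\ldots)$. Define operators $\phi_j$, $j\in\Z$,
on $B$ by
\begin{equation}\label{phi}
\phi(z)p=\sum_{j\in\Z}z^{-j}\phi_jp=\frac1{\sqrt2}\,e^{\xi(t,z)}\,p(t-2[z^{-1}]).
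\end{equation}
For each $p\in B$ we have $\phi_jp=0$ for $j\gg0$. Hence
$S=\sum_{j\in\Z}(-1)^j\phi_j\otimes\phi_{-j}$ is an operator on $B\otimes B$. A
{\it polynomial tau-function of the BKP hierarchy} is a non-zero $\tau\in B$
such that
\begin{equation}\label{BKP}
S(\tau\otimes\tau)=\tfrac12\,\tau\otimes\tau .
\end{equation}
Written out, this is the usual bilinear identity
\[
{\rm Res}_{z=0}\,\frac{dz}z\,e^{\xi(t-t',z)}\,\tau(t-2[z^{-1}])\,\tau(t'+2[z^{-1}])
=\tau(t)\tau(t').
\]
It holds for $\tau=1$, since $\phi_0\cdot1=\frac1{\sqrt2}$ and $\phi_j\cdot1=0$
for $j>0$.

The shift $t\mapsto t-2[z^{-1}]$ multiplies $e^{\xi(t,w)}$ by
\[
R(z,w)=\frac{z-w}{z+w}=1+2\sum_{\ell\ge1}\Bigl(-\frac wz\Bigr)^\ell .
\]
Therefore
\begin{equation}\label{prod}
\phi(z_1)\cdots\phi(z_k)p=2^{-k/2}\prod_{i<j}R(z_i,z_j)\;
e^{\sum_i\xi(t,z_i)}\,p\Bigl(t-2\sum_i[z_i^{-1}]\Bigr).
\end{equation}
Take $k=2$ and symmetrize. The factor
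$\frac12(R(z,w)+R(w,z))=\sum_{\ell\in\Z}(-w/z)^\ell$ is annihilated by $z+w$, so
we may put $w=-z$ in the remaining factors, whose product then becomes $p$. This
gives the Clifford relations
\begin{equation}\label{Cl}
\phi_i\phi_j+\phi_j\phi_i=(-1)^i\delta_{i,-j}.
\end{equation}

Let $W$ be the space of sums $v=\sum_ja_j\phi_j$ with $a_j\in\C$ and $a_j=0$ for
$j\ll0$. Only finitely many terms act non-trivially on a given polynomial, so
$v$ is an operator on $B$. By (\ref{Cl}),
\begin{equation}\label{Clv}
\phi_jv+v\phi_j=(-1)^ja_{-j},\qquad v^2\in\C .
\end{equation}
For $m\ge0$, let $W_m\subset W$ be the set of elements
$\phi_{-m}+\sum_{j>-m}a_j\phi_j$.

\begin{lemma}\label{LS}
For $v\in W$ one has
\[
S(v\otimes1)+(v\otimes1)S=1\otimes v,\qquad
S(1\otimes v)+(1\otimes v)S=v\otimes1,
\]
and $S(v\otimes v)=(v\otimes v)S$.
\end{lemma}
\begin{proof}
The first two identities are immediate from (\ref{Clv}). They give
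\[
S(v\otimes v)=1\otimes v^2-(v\otimes1)S(1\otimes v)
=1\otimes v^2-v^2\otimes1+(v\otimes v)S,
\]
and $v^2$ is a scalar.
\end{proof}

For $0\ne p\in B$, define the {\it order} $\ord p$ to be the largest $m$ with
$\phi_mp\ne0$. This is the order of the pole of (\ref{phi}) at $z=0$, that is,
the degree of $p(t-2[z^{-1}])$ in $z^{-1}$. In particular $\ord p\ge0$.

\begin{lemma}\label{Lord}
(a) If $\ord p=0$, then $p$ is constant.\\
(b) If $\ord p=m>0$, then $\ord\phi_mp<m$.\\
(c) If $\ord p<m$ and $v\in W_m$, then $\phi_mvp=(-1)^mp$ and $\ord vp=m$.
\end{lemma}
\begin{proof}
(a) We have $p(t-2[x])=p(t)$. Hence $p(t-2k[x])=p(t)$ for all positive integers
$k$, and so for all $k\in\C$. Differentiating at $k=0$ gives
$\sum_j\frac{x^j}j\frac{\partial p}{\partial t_j}=0$ for all $x$.\\
(b) We have $\phi_m^2=0$, and $\phi_j\phi_mp=-\phi_m\phi_jp=0$ for $j>m$.\\
(c) For $j\ge m$ we have $\phi_jp=0$, so $\phi_jvp=(-1)^ja_{-j}p$ by (\ref{Clv}).
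\end{proof}

\section{Cell decomposition of the set of tau-functions}

For a strict partition $\lambda=(\lambda_1>\cdots>\lambda_k>0)$, $k\ge0$, let
\[
C_\lambda=\{a\,v_1v_2\cdots v_k\cdot1\mid a\in\C^\times,\ v_i\in W_{\lambda_i}\}.
\]
We put $\lambda_1=0$ if $\lambda$ is empty. By Lemma \ref{Lord}(c), every element
of $C_\lambda$ is non-zero and has order $\lambda_1$.

\begin{proposition}\label{PB}
The set of polynomial tau-functions of the BKP hierarchy is the disjoint union
of the $C_\lambda$.
\end{proposition}
\begin{proof}
By Lemma \ref{LS}, each $v\in W$ takes solutions of (\ref{BKP}) to solutions, so
$C_\lambda$ consists of tau-functions. An element $\tau\in C_\lambda$ determines
$\lambda$, because $\lambda_1=\ord\tau$ and, if this is positive,
$\phi_{\lambda_1}\tau\in C_{(\lambda_2,\ldots,\lambda_k)}$ by Lemma
\ref{Lord}(c).

Now let $\tau$ be any tau-function. We use induction on $m=\ord\tau$. If $m=0$,
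then $\tau$ is constant. If $m>0$, then $\phi_m\tau$ is a tau-function of smaller
order, by Lemmas \ref{LS} and \ref{Lord}(b). In particular it is not
proportional to $\tau$, so there is a linear form $f:B\to\C$ with
\[
f(\tau)=0,\qquad f(\phi_m\tau)=(-1)^m .
\]
Put
\begin{equation}\label{v}
v=\sum_{j\in\Z}(-1)^jf(\phi_{-j}\tau)\,\phi_j .
\end{equation}
Then $v\in W_m$, as $\phi_{-j}\tau=0$ for $j<-m$. Applying $1\otimes f$ to
(\ref{BKP}) gives $v\tau=0$. Hence
\begin{equation}\label{descent}
(-1)^m\tau=(v\phi_m+\phi_mv)\tau=v(\phi_m\tau).
\end{equation}
By induction $\phi_m\tau\in C_\mu$ for some $\mu$, and
$\mu_1=\ord\phi_m\tau<m$. Thus $\tau\in C_{(m,\mu)}$.
\end{proof}

The description of the tau-functions as an orbit is now a consequence. The
operators $\phi_j$ with $j\ge\lambda_i$ kill $v_{i+1}\cdots v_k\cdot1$, so their
coefficients in $v_i$ can be changed at will. We can therefore make each $v_i$ a
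finite sum with $v_i^2\ne0$, and such elements lie in the Pin group.

\section{Pfaffians and the BKP hierarchy}\label{SPf}

We write $\Pf(a_{ij})$ for the Pfaffian of the skew-symmetric matrix whose
entries above the diagonal are the $a_{ij}$, $i<j$. The empty Pfaffian is $1$.

\begin{lemma}[Schur \cite{Schur}]\label{LSchur}
For even $k$ one has $\prod_{1\le i<j\le k}R(z_i,z_j)=\Pf\bigl(R(z_i,z_j)\bigr)$.
\end{lemma}
\begin{proof}
Expand the Pfaffian along the first row, use induction on $k$, and divide by
$\prod_{2\le i<j}R(z_i,z_j)$. The claim becomes
\[
\prod_{j=2}^kR(z_1,z_j)=\sum_{j=2}^kR(z_1,z_j)\prod_{i\ne1,j}R(z_j,z_i)^{-1}.
\]
As functions of $z_1$ on the Riemann sphere, the two sides have only simple
poles, at the points $-z_j$. The residues agree, since
$R(-z_j,z_i)=R(z_j,z_i)^{-1}$. So the difference is constant. Each side takes
opposite values at $z_1=0$ and $z_1=\infty$, hence the constant is $0$.
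\end{proof}

Expand the lemma in the domain $|z_1|>\cdots>|z_k|$. Together with (\ref{prod})
it gives $\phi(z_1)\cdots\phi(z_k)\cdot1=\Pf\bigl(\phi(z_i)\phi(z_j)\cdot1\bigr)$.
An element $\sum_ja_j\phi_j$ of $W$ is the constant term of
$(\sum_ja_jz^j)\phi(z)$, and each term of a Pfaffian involves each index exactly
once. Taking constant terms we obtain Wick's formula
\begin{equation}\label{Wick}
v_1\cdots v_k\cdot1=\Pf\bigl(v_iv_j\cdot1\bigr),\qquad v_i\in W,\quad k\ \mbox{even}.
\end{equation}

It remains to compute the entries. Define $s_\ell(x)$ by
$\sum_{\ell\ge0}s_\ell(x)z^\ell=\exp\sum_{i\ge1}x_iz^i$, and let
$\tilde t=(t_1,0,t_3,0,\ldots)$. A power series with constant term $1$ has a
logarithm, so the elements of $W_m$ are exactly the operators
\[
v(m,c)=\sum_{\ell\ge0}s_\ell(c)\,\phi_{\ell-m},
\]
where $c$ is an arbitrary sequence of complex numbers. This operator is the
coefficient of $z^m$ in $\sum_\ell s_\ell(c)z^\ell\,\phi(z)$, and
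$e^{\xi(t,z)}\sum_\ell s_\ell(c)z^\ell=\sum_\ell s_\ell(\tilde t+c)z^\ell$. So the
cases $k=1,2$ of (\ref{prod}) give
\begin{equation}\label{two}
v(m,c)\cdot1=\frac{s_m(\tilde t+c)}{\sqrt2},\qquad
v(m,c)\,v(n,c')\cdot1=\chi_{m,n}(\tilde t+c,\tilde t+c'),
\end{equation}
where
\[
\chi_{m,n}(x,y)=\frac12s_m(x)s_n(y)+\sum_{\ell=1}^n(-1)^\ell s_{m+\ell}(x)s_{n-\ell}(y).
\]
We arrive at the first theorem of Kac and van de Leur.

\begin{theorem}\label{TB}
The polynomial tau-functions of the BKP hierarchy are exactly the non-zero scalar
multiples of the polynomials
\begin{equation}\label{PfB}
\Pf\bigl(\chi_{\lambda_i,\lambda_j}(\tilde t+c_i,\tilde t+c_j)\bigr)_{1\le i<j\le2n},
\end{equation}
where $n\ge0$, $\lambda_1>\cdots>\lambda_{2n}\ge0$ are integers, and
$c_1,\ldots,c_{2n}$ are arbitrary sequences of constants. The tau-function
determines $\lambda$.
\end{theorem}
\begin{proof}
By Proposition \ref{PB}, the tau-functions are the non-zero multiples of the
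products $v(\lambda_1,c_1)\cdots v(\lambda_k,c_k)\cdot1$, with $\lambda$ a uniquely
determined strict partition. If $k$ is odd, append a factor $v(0,c_{k+1})$, which
only multiplies the product by $\frac1{\sqrt2}$. Now apply (\ref{Wick}) and
(\ref{two}).
\end{proof}

For $c_1=\cdots=c_{2n}=0$ this contains You's theorem on $Q$-Schur polynomials
\cite{You}. The proof also computes the constants from $\tau$: by (\ref{v}),
$\sum_\ell s_\ell(c_1)z^\ell=z^mf(\phi(-z)\tau)$.

\begin{example}\rm
Let $\tau=t_1^3-12t_3+\beta t_1$. Then
\[
\tau(t-2[z^{-1}])=\tau-(6t_1^2+2\beta)z^{-1}+12t_1z^{-2},
\]
so $m=2$ and $\phi_2\tau$ is a multiple of $t_1=s_1(\tilde t)$. Take for $f$ the
appropriate multiple of
$(\frac{\partial}{\partial t_1}+\frac\beta{12}\frac{\partial}{\partial t_3})|_{t=0}$.
One finds $z^2f(\phi(-z)\tau)=1-\frac\beta6z^2-\frac{\beta^2}{72}z^4$, whence
$c_1=(0,-\frac\beta6,0,\ldots)$. Indeed,
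$\chi_{2,1}(\tilde t+c_1,\tilde t)=\frac12s_2(\tilde t+c_1)t_1-s_3(\tilde t+c_1)=\tau/12$.
\end{example}

\section{Vertex operators and the DKP and MDKP hierarchies}

Let $V=V_0\oplus V_1$, where $V_0=B$, $V_1=\theta B$, and $\theta$ is a variable
with $\theta^2=0$ that commutes with the $t_j$. Put
\[
\gamma=\theta+\frac\partial{\partial\theta},\qquad
\psi=\theta-\frac\partial{\partial\theta},\qquad \hat\phi_j=\gamma\phi_j .
\]
Then $\gamma^2=1$, $\psi^2=-1$, $\gamma\psi=-\psi\gamma$, and
$\psi=(-1)^\nu\gamma$ on $V_\nu$. In this realization the operator $S_D$ of
\cite{KL} is
\[
S_D=\sum_{j\in\Z}(-1)^j\hat\phi_j\otimes\hat\phi_{-j}-\tfrac12\,\psi\otimes\psi .
\]
A {\it polynomial tau-function of the DKP hierarchy} is a non-zero element $\tau$
of $V_0$ or $V_1$ with $S_D(\tau\otimes\tau)=0$. On $V_\nu\otimes V_\nu$ we have
$S_D=(\gamma\otimes\gamma)(S-\frac12)$. So $\theta^\nu p$ is a DKP tau-function if
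and only if $p$ is a BKP tau-function. Two DKP tau-functions $\sigma,\tau$ of
opposite parity form an {\it MDKP pair} if
\begin{equation}\label{MDKP}
S_D(\sigma\otimes\tau)=\tau\otimes\sigma .
\end{equation}
This condition is symmetric in $\sigma$ and $\tau$, because $S_D$ commutes with
the exchange of the tensor factors.\footnote{Equation (\ref{MDKP}) is the
definition in \cite{KL}. For $\sigma=p$, $\tau=\theta q$ it reads
$S(p\otimes q)+\frac12p\otimes q=q\otimes p$. The bosonic transcription in the
arXiv version of \cite{KL} differs from this by a misprint, as one sees by taking
$p=1$, $q=t_1$.}

Let $\hat W$ be the space of operators $v=\gamma u+b\psi$ with
$u=\sum_ja_j\phi_j\in W$ and $b\in\C$, and let $\hat W_m$ be the subset where
$u\in W_m$. In place of (\ref{Clv}) we have
\[
\hat\phi_jv+v\hat\phi_j=(-1)^ja_{-j},\qquad \psi v+v\psi=-2b,\qquad v^2=u^2-b^2\in\C .
\]
Put $\ord\theta^\nu p=\ord p$. Then Lemma \ref{LS} and Lemma \ref{Lord}(b),(c)
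hold for $S_D$, $\hat\phi_j$ and $\hat W$, with the same proofs.

Call $v_1\cdots v_k\cdot1$ a {\it standard product} if $v_i\in\hat W_{\lambda_i}$
and $\lambda_1>\cdots>\lambda_k\ge0$. Thus
\begin{equation}\label{vD}
v_i=\gamma\,v(\lambda_i,c_i)+b_i\psi .
\end{equation}
Such a product lies in $V_0$ or $V_1$ according as $k$ is even or odd. By Lemma
\ref{Lord}(c) it is non-zero of order $\lambda_1$, with one exception: if
$\lambda_k=0$ and $b_k=-\frac1{\sqrt2}$, then $v_k\cdot1=0$.

\begin{proposition}\label{PD}
(a) Up to a scalar, the DKP tau-functions are exactly the non-zero standard
products. One may take all $b_i=0$.\\
(b) Up to scalars and order, the MDKP pairs are exactly the pairs of non-zero
elements
\[
v_1\cdots v_k\cdot1,\qquad v_1\cdots v_{j-1}v_{j+1}\cdots v_k\cdot1,
\]
where the first is a standard product and $1\le j\le k$.
\end{proposition}
\begin{proof}
(a) Standard products solve the DKP equation by Lemma \ref{LS}. Conversely, if
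$\theta^\nu p$ is a tau-function, then $p=a\,u_1\cdots u_r\cdot1$ as in
Proposition \ref{PB}. According to the parity of $r-\nu$, the element
$\theta^\nu p$ is a multiple of $(\gamma u_1)\cdots(\gamma u_r)\cdot1$ or of
$(\gamma u_1)\cdots(\gamma u_r)\hat\phi_0\cdot1$.

(b) Let $\sigma=v_{j+1}\cdots v_k\cdot1$. Since $S_D(\sigma\otimes\sigma)=0$, the
second identity of Lemma \ref{LS} gives
$S_D(\sigma\otimes v_j\sigma)=v_j\sigma\otimes\sigma$. Applying $v_i\otimes v_i$
for $i=j-1,\ldots,1$, we see that the stated pairs satisfy (\ref{MDKP}).

Conversely, let $\sigma,\tau$ be an MDKP pair, labelled so that
$\ord\sigma\le\ord\tau=m$. We use induction on $m$. If $m=0$, the pair consists
of multiples of $1$ and of $\hat\phi_0\cdot1=\theta/\sqrt2$. Let $m>0$. For a
linear form $f$ on $V$ with $f(\hat\phi_m\tau)=(-1)^m$, put
\[
v=\sum_{j\in\Z}(-1)^jf(\hat\phi_{-j}\tau)\,\hat\phi_j-\tfrac12f(\psi\tau)\,\psi\ \in\hat W_m .
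\]
Applying $1\otimes f$ to $S_D(\tau\otimes\tau)=0$ and to (\ref{MDKP}) gives
\[
v\tau=0,\qquad v\sigma=f(\sigma)\,\tau .
\]

If $\ord\sigma<m$, choose $f$ with $f(\sigma)\ne0$. Then $\tau$ is a multiple of
$v\sigma$. By (a), $\sigma$ is a multiple of a standard product, and its largest
part is less than $m$. This proves the claim, with $j=1$.

If $\ord\sigma=m$, then $\sigma$ is not proportional to $\hat\phi_m\tau$, which has
smaller order, and we choose $f$ with $f(\sigma)=0$. Now $v$ kills both $\sigma$
and $\tau$, so as in (\ref{descent})
\[
\sigma=(-1)^mv(\hat\phi_m\sigma),\qquad\tau=(-1)^mv(\hat\phi_m\tau).
\]
By Lemmas \ref{LS} and \ref{Lord}(b), $\hat\phi_m\sigma$ and $\hat\phi_m\tau$ form
an MDKP pair in which both orders are less than $m$. By induction this pair has
the stated form, with largest part less than $m$. Putting $v$ in front of both
products completes the proof.
\end{proof}

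To evaluate standard products, we check that (\ref{Wick}) remains true for
$v_i\in\hat W$. By multilinearity and extraction of coefficients, it suffices to
prove it for products $Y_1\cdots Y_k$, $k$ even, in which $Y_i=\psi$ for $i$ in a
subset $I$, and $Y_i=\gamma\phi(z_i)$ for $i\notin I$. For $i<j$ put
\[
R^I_{ij}=\begin{cases}-1&\mbox{if }i\in I,\\
1&\mbox{if }i\notin I,\ j\in I,\\
R(z_i,z_j)&\mbox{if }i,j\notin I.\end{cases}
\]
Let $e_i=1$ for $i\in I$, and $e_i=e^{\xi(t,z_i)}/\sqrt2$ otherwise. A factor
$\psi$ in position $i$ acts as $(-1)^{k-i}\gamma$, so (\ref{prod}) gives
\[
Y_1\cdots Y_k\cdot1=\prod_{i<j}R^I_{ij}\,\prod_ie_i,\qquad
Y_iY_j\cdot1=R^I_{ij}\,e_ie_j .
\]
Finally $\prod_{i<j}R^I_{ij}=\Pf(R^I_{ij})$. This is Lemma \ref{LSchur}, in which
the $z_i$, $i\in I$, are set equal to $0$ one at a time, in increasing order of
$i$.

For $v_i$ as in (\ref{vD}), formulas (\ref{two}) give $v_j\cdot1=\theta\rho_{0j}$
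and $v_iv_j\cdot1=\rho_{ij}$ for $1\le i<j$, where
\[
\begin{aligned}
\rho_{0j}&=\frac{s_{\lambda_j}(\tilde t+c_j)}{\sqrt2}+b_j,\\
\rho_{ij}&=\Bigl(\frac{s_{\lambda_i}(\tilde t+c_i)}{\sqrt2}-b_i\Bigr)
\Bigl(\frac{s_{\lambda_j}(\tilde t+c_j)}{\sqrt2}+b_j\Bigr)
+\sum_{\ell=1}^{\lambda_j}(-1)^\ell s_{\lambda_i+\ell}(\tilde t+c_i)\,
s_{\lambda_j-\ell}(\tilde t+c_j).
\end{aligned}
\]
Define
\[
\rho_\lambda(c;b)=\begin{cases}\Pf(\rho_{ij})_{1\le i<j\le k}&\mbox{if $k$ is even},\\
\Pf(\rho_{ij})_{0\le i<j\le k}&\mbox{if $k$ is odd}.\end{cases}
\]
Then
\begin{equation}\label{rho}
v_1\cdots v_k\cdot1=\begin{cases}\rho_\lambda(c;b)&\mbox{if $k$ is even},\\
\theta\rho_\lambda(c;b)&\mbox{if $k$ is odd}.\end{cases}
\end{equation}
For even $k$ this is (\ref{Wick}). For odd $k$, apply (\ref{Wick}) to
$v_0v_1\cdots v_k\cdot1$ with $v_0=-\psi$, and note that $v_0\theta p=p$ for
$p\in B$. Proposition \ref{PD} and (\ref{rho}) together prove the second theorem
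of Kac and van de Leur.

\begin{theorem}\label{TD}
Let $\lambda=(\lambda_1>\cdots>\lambda_k\ge0)$, let $c_1,\ldots,c_k$ be sequences
of constants, and let $b_1,\ldots,b_k\in\C$. The polynomial $\rho_\lambda(c;b)$
vanishes only when $\lambda_k=0$ and $b_k=-\frac1{\sqrt2}$. As these data vary,
the following hold.\\
(a) The polynomial DKP tau-functions in $V_0$ are exactly the non-zero elements
$a\rho_\lambda(c;b)$ with $a\in\C$ and $k$ even.\\
(b) The polynomial DKP tau-functions in $V_1$ are exactly the non-zero elements
$a\theta\rho_\lambda(c;b)$ with $a\in\C$ and $k$ odd.\\
(c) For $1\le j\le k$, let $\rho^{(j)}_\lambda(c;b)$ be the Pfaffian attached to
the data with $\lambda_j$, $c_j$, $b_j$ omitted. The polynomial tau-functions of
the MDKP hierarchy are exactly the pairs $(\tau_0,\theta\tau_1)$ with
$\tau_0,\tau_1\ne0$ and
\[
\begin{aligned}
&\tau_0=a_0\,\rho^{(j)}_\lambda(c;b),&&\tau_1=a_1\,\rho_\lambda(c;b),&&k\mbox{ odd, or}\\
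&\tau_0=a_0\,\rho_\lambda(c;b),&&\tau_1=a_1\,\rho^{(j)}_\lambda(c;b),&&k\mbox{ even},
\end{aligned}
\]
where $a_0,a_1\in\C$.
\end{theorem}

By Proposition \ref{PD}(a), the constants $b_i$ can be taken to be zero in (a) and
(b). They are needed in (c). For instance, the pair $(t_1,\theta(t_1+1))$ arises
from $\lambda=(1,0)$, $j=2$, $c_1=(\frac12,0,\ldots)$, $b_1=\frac1{2\sqrt2}$,
$b_2=0$. Both members have order $1$, which forces this $\lambda$ and $j$, and
$b_1=0$ would make $\tau_0$ and $\tau_1$ proportional.

\end{document}
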